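\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Analytic families of harmonic metrics]{Analytic families of harmonic metrics for parabolic Higgs bundles}
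\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kim and Wilkin that the harmonic metric of a stable parabolic Higgs bundle varies analytically with the weights and the Higgs bundle. Near a puncture the metric is built from the solution of an ordinary differential equation by summing two Neumann series, so no Fredholm theory on a noncompact surface is needed. Weights are allowed to collide, as they do in Judge's theorem on cones and cusps. Two examples show that the theorem requires hypotheses on the residues which are absent from its original statement.
\end{abstract}

\maketitle

\section{Introduction}

A punctured Riemann surface of negative Euler characteristic carries many conformal hyperbolic metrics. Besides the complete one, there are the cone metrics constructed by McOwen \cite{McOwen88}. Judge \cite{Judge98} proved that these form a real analytic family, even where a cone angle reaches zero and the cone becomes a cusp.

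Hitchin \cite{Hitchin87} recognised the equation for a hyperbolic metric as a case of the self-duality equations, and Simpson \cite{Simpson90} solved those equations for all stable parabolic Higgs bundles of degree zero. Cone angles then become parabolic weights, and a cusp forms when two weights collide. Kim and Wilkin \cite[Thm. 4.1]{KW18} generalised Judge's theorem by stating that the harmonic metric is analytic in the weights and the Higgs bundle near any stable initial point. Their argument applies the implicit function theorem in weighted Sobolev spaces and rests on Biquard's Fredholm theorem \cite[Thm. 5.1]{Biquard97}. Dimakis, Fredrickson and Yae \cite{DFY26} have adapted it to obtain smooth dependence when the flag type is fixed and the graded residues are scalar. Continuity under certain perturbations of the weights was proved earlier by Mochizuki \cite[Sec. 4]{Mochizuki06}.

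In this paper we prove the theorem without weighted Sobolev spaces. We take from Simpson the existence and growth of the harmonic metric of a single bundle. Beyond that, the only elliptic boundary value problem whose theory we quote is the linear Dirichlet problem on a compact surface.

The statement needs care when the initial residue has a repeated eigenvalue on some graded piece of the parabolic filtration. We call the generalised eigenspaces of the initial graded residue \emph{blocks}. Our families carry a complete flag preserved by the residue, so that the eigenvalues of the residue are analytic in the parameter.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Consider an analytic family of parabolic Higgs bundles of degree zero, with varying weights, whose initial member is stable. Suppose that on each block one of the following holds.
\begin{enumerate}
\item[(A)] The initial residue is a single Jordan block.
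\item[(B)] The weights stay equal, the eigenvalues stay equal, and the Jordan type is constant.
\item[(C)] The residue stays scalar.
\end{enumerate}
Then near the initial member the harmonic metric depends analytically on the parameter.
\end{theorem}

Condition (A) restricts only the initial point. When it holds on all blocks, the weights, the holomorphic structure and the Higgs field may vary freely, and the weight filtration may jump. This is the case whenever the weights are distinct, and also at the cusps in Judge's theorem. Condition (B) applies at \emph{every} stable initial point, to deformations of constant local type. Condition (C) includes parabolic bundles without a Higgs field.

These hypotheses do not appear in \cite{KW18}, but without them the statement is false. Example \ref{ex:flag} shows that the flag cannot be omitted, even at a Fuchsian point, and Example \ref{ex:jump} shows that the condition on the blocks cannot be omitted. The obstacle for the argument of \cite{KW18} is that its model metric is discontinuous in the parameters where the weight filtration jumps. We do not claim that (A)--(C) exhaust the families with analytic harmonic metrics.

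The proof shows that the solution of the Dirichlet problem on a small punctured disk is analytic in the data. It then attaches the disks to the rest of the surface along overlapping annuli, as in Schwarz's alternating method. Solvability of such Dirichlet problems is known from Donaldson \cite{Donaldson92} and Mochizuki--Szab\'o \cite[Thm. 2.8]{MS23}; we construct the solutions directly in order to see their dependence on parameters.

The tools are borrowed from several sources. Rotationally symmetric harmonic metrics are solutions of Nahm's equations, as studied by Kronheimer \cite{Kronheimer90} and Biquard \cite{Biquard96}. We treat them with Donaldson's convexity argument \cite{Donaldson84} and the spectral curve (cf. Bielawski \cite{Bielawski06}). We deform them by the dressing method of Zakharov and Shabat \cite{ZS79}, with holomorphic potentials as in \cite{DPW98}; Kilian, Rossman and Schmitt \cite{KRS07} perturb Delaunay ends in a similar way. The closest work in method is that of Heller, Heller and Traizet \cite{HHT22} and Heller, Heller and Meneses \cite{HHM26}. They use loop groups, and in \cite{HHM26} also Nahm's equations at the punctures, to prove analyticity of the rescaled Hitchin metric for small weights on a punctured sphere.

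\medskip
\noindent {\bf Organisation of the paper.} Section \ref{sec:background} fixes notation and records the maximum principle. Section \ref{sec:local} solves the Dirichlet problem near a puncture. Section \ref{sec:global} contains the proof of the main theorem, the deduction of Judge's theorem and the two examples.

\section{Background and definitions}\label{sec:background}

\subsection{Families of parabolic bundles and model metrics}

Let $\bar X$ be a compact connected Riemann surface with canonical bundle $K$, let $D$ be a nonempty finite subset, and let $X=\bar X\setminus D$. Fix a complex vector bundle $E\to\bar X$ of rank $n$ and a non-integer H\"older exponent $\ell>2$. Analytic always means real analytic. A map on a subset of a Banach space is called analytic if it is locally the restriction of an analytic map on an open set.

\begin{definition}[Analytic family]\label{def:family}
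Let $S$ be open in a real Banach space. An \emph{analytic family} consists of the following data, depending analytically on $s\in S$:
\begin{itemize}
\item a holomorphic structure $\bar\partial_s$ on $E$ and a Higgs field $\phi_s\in H^0(\End(E)\otimes K[D])$, both measured in $C^\ell$;
\item at each $p\in D$, a complete flag $E_p=F_1\supset\dots\supset F_n\supset0$ preserved by the residue of $\phi_s$, and a real weight $\alpha_i(s)$ for each $F_i$.
\end{itemize}
We call $s$ \emph{ordered} if $\alpha_1(s)\le\dots\le\alpha_n(s)<\alpha_1(s)+1$ at each $p$. The data then define a parabolic Higgs bundle. Let $S_+$ be the set of ordered $s$ for which it is stable of parabolic degree zero.
\end{definition}

Fix $s_0\in S_+$. Given a coordinate $z$ centred at $p\in D$, put
\[
t=-\log|z|^2,\qquad x=\arg z,\qquad \delta=z\partial_z,\qquad \bar\delta=\bar z\partial_{\bar z},
\]
so that $\delta-\bar\delta=-i\partial_x$ and $\delta\bar\delta=\partial_t^2+\frac14\partial_x^2$. In a holomorphic frame write $\phi=\varphi\,dz/z$. A metric is a positive Hermitian matrix $h$, and the $h$-adjoint of $u$ is $u^*=h^{-1}u^\dagger h$, where $\dagger$ is the conjugate transpose. The metric is \emph{harmonic} if $F_h+[\phi,\phi^*]=0$, that is, if
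\begin{equation}\label{eqn:hitchin}
\mathcal F(h):=\bar\delta(h^{-1}\delta h)-[\varphi,\varphi^*]=0 .
\end{equation}

Near $p$ there is a $\bar\partial_s$-holomorphic frame which is analytic in $s$ near $s_0$. To find it, write $\bar\partial_s=\bar\partial+a_s$ with $a_{s_0}=0$, and solve $\bar\partial g+a_sg=0$ by the Cauchy transform and a Neumann series. Choose the frame compatible with the flag, so that $\varphi_s(0)$ is lower triangular. Let $\alpha(s)=\diag(\alpha_i(s))$ and $\alpha=\alpha(s_0)$, and let $c=\diag(c_i)$ be the diagonal part of $\varphi_{s_0}(0)$.

We may assume that $\varphi_s(0)$ commutes with $c$. Indeed, let $\pi_\gamma$ be the eigenprojections of $c$, and let $\pi_\gamma(s)$ be the spectral projection of $\varphi_s(0)$ for the eigenvalues near $\gamma$. It suffices to change frame by the unipotent lower triangular matrix $\sum_\gamma\pi_\gamma(s)\pi_\gamma$.

The \emph{blocks} are now the joint eigenspaces of $\alpha$ and $c$. We have
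\begin{equation}\label{eqn:split}
\varphi_s=\rho_s+\varphi_s^+,\qquad \rho_{s_0}=c+Y,
\end{equation}
where $\rho_s$ is constant and block diagonal, $Y$ is nilpotent, and $\varphi_s^+$ involves only monomials $z^mE_{ij}$ with $m+\alpha_i-\alpha_j>0$.

\begin{definition}[Admissible family]\label{def:admissible}
The family is \emph{admissible} at $s_0$ if each block at each marked point is of one of the following types.
\begin{enumerate}
\item[(A)] $Y$ is a single Jordan block.
\item[(B)] For all $s$, $\alpha(s)$ is scalar and $\rho_s$ is conjugate to $Y$ plus a scalar.
\item[(C)] For all $s$, $\rho_s$ is scalar.
\end{enumerate}
\end{definition}

On a block of type (B) we use a local analytic section of the orbit map of $Y$ to make $\rho_s-Y$ scalar. This change of frame commutes with $\alpha(s)$, so it preserves the parabolic filtration. By the Jordan normal form, each block has a metric in which $Y$ and its adjoint belong to an $\mathfrak{sl}_2$-triple. After a constant lower triangular change of frame in each block, we therefore have
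\begin{equation}\label{eqn:triple}
[H,Y]=-2Y,\qquad\text{where } H:=[Y^\dagger,Y].
\end{equation}
On a block of type (A) the Hermitian matrix $H$ preserves the images of the powers of $Y$, so it is diagonal. Thus $H$ commutes with $\alpha(s)$ in an admissible family.

Put $g(t)=e^{-\alpha t/2}t^{H/2}$. The \emph{model metric} $g^2$ is harmonic for $\varphi=c+Y$. We compare metrics by
\[
d(h,k)=\log\frac{\tr(k^{-1}h)+\tr(h^{-1}k)}{2n}\ \ge 0 ,
\]
which differs by a bounded amount from the largest absolute value of an eigenvalue of $\log(k^{-1}h)$. A metric is \emph{adapted} to a diagonal matrix of weights $\beta$ if $d(h,e^{-\beta t})=o(t)$ as $t\to\infty$.

\begin{theorem}[{Simpson \cite[Thm. 6 and Sec. 7]{Simpson90}}]\label{thm:simpson}
A stable parabolic Higgs bundle of degree zero has a harmonic metric which is a bounded distance from its model metric near each marked point.
\end{theorem}

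For $s\in S_+$ we denote this metric by $h_s$, and normalise it by fixing $\det h_s$ at a point $x_0\in X$. It is adapted to $\alpha(s)$.

\subsection{The maximum principle}

Let $h=ku$ be two metrics. Substitution in \eqref{eqn:hitchin} gives the standard identity (cf. \cite[Lem. 3.1]{Simpson88})
\begin{equation}\label{eqn:bochner}
\delta\bar\delta\tr u=|(\bar\delta u)u^{-1/2}|_k^2+|[\varphi,u]u^{-1/2}|_k^2+\tr\big(u(\mathcal F(h)-\mathcal F(k))\big).
\end{equation}
Adding the same identity with $h$ and $k$ exchanged, and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eqn:subharmonic}
\delta\bar\delta\, d(h,k)\ge-|\mathcal F(h)|_h-|\mathcal F(k)|_k .
\end{equation}
A subharmonic function on a punctured disk which is $o(t)$ is bounded above by its maximum on the boundary circle, as one sees by subtracting $\varepsilon t$. Hence a subharmonic function on $X$ which is $o(t)$ at each puncture is constant.

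\begin{lemma}\label{lem:unique}
Let $h$ and $k$ be harmonic for the same Higgs field, and adapted to the same weights at any punctures. On a closed annulus or punctured disk, $d(h,k)$ is at most its maximum on the boundary. On $X$, if the parabolic Higgs bundle is stable, then $h$ is a constant multiple of $k$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eqn:subharmonic}. On $X$ the function $d(h,k)$ is constant, so $\tr u$ is bounded. By \eqref{eqn:bochner} it is subharmonic, hence constant, and so $u$ is holomorphic and commutes with $\phi$. Being bounded, $u$ extends to an endomorphism of the parabolic Higgs bundle, which is scalar by stability.
\end{proof}

\section{Local study}\label{sec:local}

Throughout this section we work at one marked point of an admissible family.

\subsection{Radial solutions}

Let $k=k(t)$ be a metric and let $\varphi=\rho$ be constant. Put
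\[
A=-k^{-1}k',\qquad L(t,\lambda)=\lambda^{-1}\rho+A-\lambda\rho^*\quad(\lambda\in\C^*).
\]
Since $(\rho^*)'=[A,\rho^*]$, equation \eqref{eqn:hitchin} takes the equivalent forms
\begin{equation}\label{eqn:nahm}
A'=-[\rho,\rho^*],\qquad L'=[\lambda\rho^*,L].
\end{equation}

Let $\mathcal M$ be the affine space of pairs $(\rho,\beta)$, with $\rho$ block diagonal and lower triangular and $\beta$ real and diagonal, subject to two conditions. On blocks of type (B) both $\rho-Y$ and $\beta$ are scalar, and on blocks of type (C) $\rho$ is scalar. The letters $M$ and $N$ denote block diagonal Hermitian matrices. When all blocks have size one the next lemma is trivial, with $k=Me^{-\beta t}$.

\begin{lemma}\label{lem:radial}
There are an analytic function $\mathcal N(\rho,\beta,M)$, defined for $(\rho,\beta)\in\mathcal M$ near $(Y,0)$ and $M$ near $1$, and a constant $C$ with the following property. If the entries of $\beta$ are nondecreasing in each block, then the solution of \eqref{eqn:nahm} with $k(0)=M$ and $k'(0)=\mathcal N(\rho,\beta,M)$ is a block diagonal metric on $[0,\infty)$, is adapted to $\beta$, and satisfies $|A|_k+|\rho|_k\le C$.
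\end{lemma}

\begin{proof}
We may assume that there is one block. The bound follows from the other claims. Indeed, $f=|\rho|_k^2$ satisfies
\[
f'=-\langle[A,\rho],\rho\rangle_k,\qquad f''=|[A,\rho]|_k^2+|[\rho,\rho^*]|_k^2,\qquad (|A|_k^2)'=2f' .
\]
So if $\rho\neq0$ then $\log f$ is convex, and it is at most $o(t)$ when $k$ is adapted. Hence $|\rho|_k$ and $|A|_k$ are nonincreasing.

\emph{Type} (C). Write $M=G^\dagger G$ with $G$ lower triangular with positive diagonal, and take $k=G^\dagger e^{-\beta t}G$.

\emph{Type} (B). Scalars do not affect the equation, so we may take $(\rho,\beta)=(Y,0)$. Substitute $k=(1+t)^{H/2}\kappa(\xi)(1+t)^{H/2}$ with $\xi=\log(1+t)$. The equation becomes autonomous:
\[
\dot a-a-\tfrac12[H,a]=[Y,\kappa^{-1}Y^\dagger\kappa],\qquad a=\kappa^{-1}\dot\kappa+\tfrac12(\kappa^{-1}H\kappa+H).
\]
Its linearisation at the solution $\kappa=1$ is $\ddot u-\dot u=\mathcal Cu$, where $\mathcal C=\frac14\ad_H^2+\frac12\ad_H+\ad_Y\ad_{Y^\dagger}$ is the Casimir operator. The eigenvalues of $\mathcal C$ are $j(j+1)$ with $2j\in\Z_{\ge0}$, so the exponents are $-j$ and $j+1$.

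Apply the implicit function theorem in the space of Hermitian functions which are $O(e^{-\xi/4})$ together with two derivatives. It gives solutions $\kappa=1+O(e^{-\xi/4})$, analytically parametrised by the component of $\kappa(0)$ in the image of $\mathcal C$. A Hermitian $v\in\ker\mathcal C$ commutes with $H$, $Y$ and $Y^\dagger$, so $e^{v/2}\kappa e^{v/2}$ is also a solution. By the inverse function theorem, these solutions are analytically parametrised by their initial values $M$ near $1$.

\emph{Type} (A). We first construct adapted solutions, and then find algebraic equations for $k'(0)$. Let
\[
k^\circ=e^{-\beta t}\diag\big((1+t)^{-4},(1+t)^{-8},\dots,(1+t)^{-4n}\big).
\]
The off-diagonal part of $\rho$ has $k^\circ$-norm $O((1+t)^{-2})$, so $|\mathcal F(k^\circ)|_{k^\circ}\le C(1+t)^{-2}$ uniformly in $(\rho,\beta)$. Minimising $\int_0^T(\frac12|A|_k^2+|\rho|_k^2)\,dt$ over paths from $M$ to $k^\circ(T)$ in the complete manifold of metrics gives a solution $k$ on $[0,T]$. By \eqref{eqn:subharmonic} the function $d(k,k^\circ)-C\log(1+t)$ is convex, so
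\begin{equation}\label{eqn:apriori}
d(k,k^\circ)\le d(M,1)+C\log(1+t).
\end{equation}
This bounds $k^{\pm1}$ and $A'$ on compact intervals. It also bounds $A(0)$, because $k(1)-k(0)=-(\int_0^1k\,dt)A(0)+O(1)$. A limit as $T\to\infty$ is therefore an adapted solution satisfying \eqref{eqn:apriori}, and it is unique by Lemma \ref{lem:unique}. The same bounds and uniqueness show that $k'(0)$ is continuous in $(\rho,\beta,M)$. At $(Y,0,1)$ the solution is $(1+t)^H$.

Next write $k=G^\dagger G$ with $G$ lower triangular with positive diagonal, and put $\tilde\rho=G\rho G^{-1}$ and $\tilde A=GAG^{-1}=-G'G^{-1}-(G'G^{-1})^\dagger$. For $f_l=\sum_{i\ge l}\log G_{ii}^2$, equation \eqref{eqn:nahm} gives
\[
f_l'=-\sum_{i\ge l}\tilde A_{ii},\qquad f_l''=\sum_{j<l\le i}\big(|\tilde A_{ij}|^2+|\tilde\rho_{ij}|^2\big).
\]
Since $k$ is adapted, $f_l=\log\det(k|_{F_l})=-t\sum_{i\ge l}\beta_i+o(t)$. By convexity $\tilde A_{ii}\to\beta_i$ and each $f_l''$ is integrable. So the off-diagonal entries of $\tilde A$ and $\tilde\rho$ tend to zero along a sequence $t\to\infty$. The spectrum of $L$ is independent of $t$ by \eqref{eqn:nahm}, and hence
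\begin{equation}\label{eqn:spectral}
\tr L(0,\lambda)^l=\sum_i(\lambda^{-1}\rho_{ii}+\beta_i-\lambda\bar\rho_{ii})^l,\qquad l=1,\dots,n.
\end{equation}

The coefficients of \eqref{eqn:spectral} are analytic equations in $(\rho,\beta,M)$ and $N=k'(0)$. At $(Y,0,1)$ and $N=H$ we have
\[
\lambda L(0,\lambda)=Y-\lambda H-\lambda^2Y^\dagger=e^{-\lambda Y^\dagger}Ye^{\lambda Y^\dagger}.
\]
Thus a vector $\dot N$ in the kernel of their derivative in $N$ satisfies $\tr(\dot N\ad_{Y^\dagger}^iY^l)=0$ for all $i,l\ge0$. The powers of a single Jordan block $Y$ span $\ker\ad_Y$, which generates $\mathfrak{gl}_n$ under $\ad_{Y^\dagger}$. So $\dot N=0$. Choose $n^2$ of the real equations with invertible derivative in $N$, and let $\mathcal N$ be their solution given by the implicit function theorem. By continuity, $k'(0)=\mathcal N$ near $(Y,0,1)$.
\end{proof}

\subsection{Dressing a radial solution}

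We now add the term $\varphi^+$ to the Higgs field and allow nonconstant boundary values on $S^1=\{|z|=1\}$. For a \emph{mode} $e_\nu=z^mE_{ij}$, with $m\in\Z$, put
\[
a_\nu=m+\alpha_i-\alpha_j,\qquad c_\nu=c_i-c_j,\qquad q_\nu(\lambda)=c_\nu+a_\nu\lambda-\bar c_\nu\lambda^2 .
\]
Call the mode \emph{neutral} if $a_\nu=c_\nu=0$, and \emph{positive} if the first nonzero entry of $(a_\nu,\re c_\nu,\im c_\nu)$ is positive. The neutral modes span the constant block diagonal matrices. For any other mode, exactly one of $z^mE_{ij}$ and $z^{-m}E_{ji}$ is positive.

Let $b$ range over the closed span in $L^2(S^1)$ of the positive modes, $\varphi^+$ over that of the modes with $a_\nu>0$, and $\rho$ over the block diagonal matrices. Recall that $W^{1,2}(S^1)$ is a Banach algebra and that $L^2(S^1)$ is a module over it.

\begin{proposition}\label{prop:dressing}
There are $\eta>0$ and an analytic map $\Phi(M,N,\rho,\varphi^+,b)$, defined near $(1,-\alpha,c,0,0)$ and taking Hermitian values in $W^{1,2}(S^1)$, with the following properties.
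\begin{enumerate}
\item $\Phi(M,N,\rho,0,0)=M$, and the derivative of $\Phi$ in $(M,b)$ at the base point is an isomorphism.
\item Suppose that the solution of \eqref{eqn:nahm} with $k(0)=M$ and $k'(0)=N$ exists and satisfies $|A-\alpha|_k+|\rho-c|_k<\eta$ on $[0,\infty)$. Then $\Phi$ is the boundary value of a harmonic metric $h$ for $\rho+\varphi^+$ on $0<|z|<1$ with $d(h,k)$ bounded. On each compact subset, $h$ is analytic in the five variables with values in $C^\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
A metric $h$ is harmonic if and only if the two operators
\begin{equation}\label{eqn:lax}
\nabla^h=\big(\delta+h^{-1}\delta h+\lambda^{-1}\varphi,\ \ \bar\delta+\lambda\varphi^*\big)
\end{equation}
commute. We will obtain such a pair from $\nabla^k$ by a gauge transformation depending on $\lambda$. Write $\iota\lambda=-1/\bar\lambda$ for the antipodal map of $\PP^1$.

\emph{Step 1: the contour.} For a positive mode put
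\[
\omega_\nu=(a_\nu^2+4|c_\nu|^2)^{1/2},\qquad \lambda_\nu=-2c_\nu/(a_\nu+\omega_\nu).
\]
Then $q_\nu(\lambda_\nu)=0$ and $q_\nu'(\lambda_\nu)=\omega_\nu$, while $q_\nu'=-\omega_\nu$ at the other root, if there is one. The points $\lambda_\nu$ lie in the closed unit disk and tend to $0$. No two are antipodal, since that would force $a_\nu=a_{\nu'}=0$ and $c_{\nu'}/c_\nu<0$.

Take a small closed disk $\Delta_0$ centred at $0$. Then take small closed disks $\Delta_1,\Delta_2,\dots$ centred at the finitely many points $\lambda_\nu\notin\Delta_0$. Let $\mathfrak n_r$ be the span of all modes with $\re q_\nu'>0$ at the centre of $\Delta_r$. The function $q_\nu'=a_\nu-2\lambda\bar c_\nu$ is additive when modes are multiplied. So $\mathfrak n_r$ is closed under products, and under multiplication by block diagonal matrices. Since the values $\re q_\nu'$ at a point lie in finitely many cosets of $\Z$, we can choose the radii and $\varepsilon>0$ so that
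\begin{itemize}
\item the disks $\Delta_r$ and $\iota\Delta_r$ are all disjoint;
\item no $q_\nu$ with $\nu$ non-neutral vanishes on any $\partial\Delta_r$;
\item $\re q_\nu'\ge4\varepsilon$ on a neighbourhood of $\Delta_r$ for all modes in $\mathfrak n_r$.
\end{itemize}
Let $\Gamma$ be the oriented boundary of the union of all the $\Delta_r$ and $\iota\Delta_r$.

Write $b=\sum b_r$, where $b_r$ contains the modes with $\lambda_\nu\in\Delta_r$. Put $\vartheta_0=b_0+\lambda^{-1}\varphi^+$ and $\vartheta_r=b_r$ for $r\ge1$. Then $\vartheta_r$ lies in the $L^2$ closure of $\mathfrak n_r$.

\emph{Step 2: the first Neumann series.} For $\lambda$ near $\partial\Delta_r$ we solve
\begin{equation}\label{eqn:frobenius}
\delta P+[L(0,\lambda),P]=P\vartheta_r,\qquad P=1+\textstyle\sum p_\nu e_\nu,
\end{equation}
with $P-1$ in the $W^{1,2}$ closure of $\mathfrak n_r$. At the base point, $\delta+\ad L(0,\lambda)$ multiplies $e_\nu$ by $q_\nu(\lambda)/\lambda$, which is nonzero and equals $m+O(1)$. It is therefore an isomorphism from the $W^{1,2}$ closure to the $L^2$ closure. Near the base point a Neumann series gives a solution $P$, holomorphic in $\lambda$ and analytic in the five variables, with $\|P-1\|\le C(\|b\|+\|\varphi^+\|)$. The exponents $m$ in $\mathfrak n_r$ are bounded below, so $P$ extends holomorphically to $0<|z|<1$.

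Define $B(t,\lambda)$ by $B'=\lambda\rho^*B$ and $B(0,\lambda)=1$. Define $J$ on $\Gamma$ by
\[
J(\lambda)=BPB^{-1},\qquad J(\iota\lambda)=(J(\lambda)^*)^{-1}\qquad(\lambda\in\partial\Delta_r),
\]
with adjoints taken with respect to $k$. We check that $J$ is close to $1$ on the whole punctured disk under the hypothesis of (2). If $k=G^\dagger G$ with $G(t)$ block diagonal, then $GB=R\,|z|^{\alpha-2\lambda\bar c}$, where
\begin{equation}\label{eqn:R}
R'=\Theta R,\qquad \Theta=G'G^{-1}+\tfrac12\alpha+\lambda\big(G(\rho-c)G^{-1}\big)^\dagger .
\end{equation}
Consequently, for $\lambda$ near $\partial\Delta_r$,
\begin{equation}\label{eqn:J}
G(J-1)G^{-1}=R\Big(\sum p_\nu\,|z|^{q_\nu'(\lambda)}e^{imx}E_{ij}\Big)R^{-1}.
\end{equation}
Choose $G(0)=M^{1/2}$ and $G'=-\frac12GA$. Then $|\Theta|\le C\eta$, so $|R^{\pm1}|\le Ce^{\varepsilon t/2}$ if $\eta$ is small. The sum in \eqref{eqn:J} is at most $C\|P-1\|e^{-2\varepsilon t}$. Using Cauchy's estimate in $\lambda$, we obtain
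\begin{equation}\label{eqn:small}
\|G(J-1)G^{-1}\|_{W^{1,2}(\Gamma)}\le C(\|b\|+\|\varphi^+\|)\,e^{-\varepsilon t}.
\end{equation}

\emph{Step 3: the second Neumann series.} For each $z$ we seek an invertible holomorphic matrix $\chi$ on $\PP^1\setminus\Gamma$ with $\chi(0)=1$ and $\chi_+=\chi_-J$ on $\Gamma$. Here $\chi_+$ and $\chi_-$ are the boundary values from inside and outside the disks. It suffices to solve
\begin{equation}\label{eqn:RH}
\chi(\lambda)=1+\frac1{2\pi i}\int_\Gamma\chi_-(\zeta)(J(\zeta)-1)\Big(\frac1{\zeta-\lambda}-\frac1\zeta\Big)d\zeta .
\end{equation}
The boundary values of the Cauchy integral are bounded operators on $W^{1,2}(\Gamma)$. After conjugation by $G$, estimate \eqref{eqn:small} therefore lets us solve \eqref{eqn:RH} by a Neumann series. The solution is close to $1$ and analytic in $J$. It is smooth in $z$ and continuous up to $S^1$.

By Liouville's theorem, two invertible solutions of the jump condition differ by a left factor independent of $\lambda$. One such solution is $(\chi(\iota\lambda)^*)^{-1}$, so it equals $Q\chi(\lambda)$ for some $Q=Q(z)$. Evaluating at $\infty$ and at $0$ gives $Q=\chi(\infty)^{-1}=Q^*$. Thus $h:=kQ$ is a metric, $d(h,k)$ is bounded, and
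\begin{equation}\label{eqn:unitary}
\chi(\iota\lambda)^\dagger\,h\,\chi(\lambda)=k .
\end{equation}

On $S^1$ we have $B=1$ and $k=M$, so there the construction needs no hypothesis on the radial solution. It defines the analytic map $\Phi=MQ|_{S^1}$. On a compact annulus the construction uses $k$ only on a finite interval. On that interval $k$ and $B$ are analytic in $(M,N,\rho)$, and the inequality in (2) is an open condition. This proves the analyticity claimed in (2).

\emph{Step 4: $h$ is harmonic.} By \eqref{eqn:nahm} we have $B^{-1}\nabla^kB=(\delta+L(0,\lambda),\bar\delta)$. So \eqref{eqn:frobenius} says that
\[
J^{-1}\nabla^kJ=\nabla^k+(B\vartheta_rB^{-1},0)\qquad\text{on }\partial\Delta_r .
\]
Outside the disks define the commuting pair $(\delta+U,\bar\delta+V)=\chi\nabla^k\chi^{-1}$. By the jump condition it continues into $\Delta_r$ as $\chi\big(\nabla^k+(B\vartheta_rB^{-1},0)\big)\chi^{-1}$. Put $\varphi=\rho+\varphi^+$. Since $B=\chi=1$ at $\lambda=0$, the functions $U-\lambda^{-1}\varphi$ and $V$ are holomorphic in every $\Delta_r$, and $V(0)=0$.

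The coefficients of $\nabla^k$ satisfy the following compatibility relation with $k$ in place of $h$, so \eqref{eqn:unitary} gives
\begin{equation}\label{eqn:compatible}
\delta h=hU(\lambda)+V(\iota\lambda)^\dagger h .
\end{equation}
Hence $U$ also continues holomorphically into every $\iota\Delta_r$, and $U(\infty)=h^{-1}\delta h$. By Liouville's theorem $U=h^{-1}\delta h+\lambda^{-1}\varphi$, and then \eqref{eqn:compatible} gives $V=\lambda h^{-1}\varphi^\dagger h$. So the commuting pair is $\nabla^h$.

\emph{Step 5: the derivative.} If $b=\varphi^+=0$ then $J=1$ and $\Phi=M$. At the base point, \eqref{eqn:frobenius} gives $\dot p_\nu=\lambda\dot b_\nu/q_\nu(\lambda)$, and \eqref{eqn:RH} gives $\dot Q=\frac1{2\pi i}\int_\Gamma\dot J\,d\lambda/\lambda$. The circle $\partial\Delta_r$ contributes the residues at the points $\lambda_\nu\in\Delta_r$, and the antipodal circle contributes their adjoints. Therefore
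\[
\dot\Phi=\dot M+\sum_{\nu\text{ positive}}\omega_\nu^{-1}\big(\dot b_\nu e_\nu+(\dot b_\nu e_\nu)^\dagger\big).
\]
As $\omega_\nu$ is comparable to $1+|m|$, this is an isomorphism onto the Hermitian elements of $W^{1,2}(S^1)$.
\end{proof}

\subsection{The Dirichlet problem on a small disk}

To apply Proposition \ref{prop:dressing} we need a circle on which $h_{s_0}$ is close to the model metric.

\begin{lemma}\label{lem:zoom}
The frame in \eqref{eqn:split} and \eqref{eqn:triple} can be chosen so that the restriction of $g^{-1}h_{s_0}g^{-1}$ to the circle $t=T$ tends to $1$ in $W^{1,2}$ along a sequence $T\to\infty$.
\end{lemma}

\begin{proof}
Let $k=g^2$ and $u=k^{-1}h_{s_0}$. Then $|u^{\pm1}|_k$ is bounded by Theorem \ref{thm:simpson}, while $|\varphi_{s_0}^+|_k$ and $|\mathcal F(k)|_k$ decay exponentially in $t$. Let $e(t)$ be the circular mean of $|\bar\delta u|_k^2+|[\varphi_{s_0},u]|_k^2$. By \eqref{eqn:bochner}, the circular mean of $\tr u$ plus a suitable decaying exponential is a bounded function with second derivative at least $e/C$. Hence $\int^\infty te(t)\,dt<\infty$, and $T^2e(T)\to0$ along a sequence.

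The $k$-adjoint of $\bar\delta u$ is $\delta u+[\alpha-H/t,u]$. So on these circles the bounded Hermitian matrix $v=gug^{-1}=g^{-1}h_{s_0}g^{-1}$ satisfies
\[
\|{-i}\partial_xv+[\alpha,v]\|_{L^2}=O(1/T),\qquad \|[c+Y/T,v]\|_{L^2}=o(1/T).
\]
Thus $\sum(a_\nu^2+|c_\nu|^2)|v_\nu|^2\to0$, so the non-neutral part of $v$ tends to zero in $W^{1,2}$. Along a subsequence the neutral part tends to a positive matrix $v_\infty$, and the neutral part of the second estimate gives $[Y,v_\infty]=0$. Being Hermitian, $v_\infty$ also commutes with $Y^\dagger$ and $H$. A block diagonal, lower triangular change to a $v_\infty$-orthonormal frame therefore preserves \eqref{eqn:split} and \eqref{eqn:triple}, and makes the limit equal to $1$.
\end{proof}

\begin{proposition}\label{prop:dirichlet}
There are arbitrarily small coordinate disks about $p$ with the following property. Let $s$ be ordered and near $s_0$, and let $f$ be a metric on the boundary circle which is $W^{1,2}$-close to $h_{s_0}$. Then $f$ is the boundary value of a unique metric $\mathcal D(s,f)$ which is harmonic for $\phi_s$ and adapted to $\alpha(s)$. On each compact subset of the open punctured disk, $\mathcal D(s,f)$ is analytic in $(s,f)$ with values in $C^\ell$.
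\end{proposition}

\begin{proof}
Introduce a real parameter $\tau$ and consider the equation
\begin{equation}\label{eqn:match}
\Phi\big(M,\ -\alpha M+\tau\mathcal N(\rho,\beta,M),\ c+\tau\rho,\ \varphi^+,\ b\big)=f,\qquad(\rho,\beta)\in\mathcal M .
\end{equation}
By Proposition \ref{prop:dressing}(1) and the implicit function theorem, it has a solution $(M,b)$ which is analytic in $(\tau,\rho,\beta,\varphi^+,f)$ on a neighbourhood $\mathcal U$ of $(0,Y,0,0,1)$.

Suppose that $\tau>0$ and that $\beta$ is nondecreasing in each block, and let $\hat k$ be the solution from Lemma \ref{lem:radial}. The radial solution with the data in \eqref{eqn:match} is $k(t)=e^{-\alpha t}\hat k(\tau t)$, and $|A-\alpha|_k+|\tau\rho|_k\le C\tau<\eta$ if $\mathcal U$ is small. So Proposition \ref{prop:dressing}(2) gives a harmonic metric for $c+\tau\rho+\varphi^+$, adapted to $\alpha+\tau\beta$, with boundary value $f$.

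Now take $T$ in the sequence of Lemma \ref{lem:zoom}. Rescale the disk $t\ge T$ to the unit disk and change frame by the constant matrix $g(T)$, which commutes with $\alpha(s)$. The family then has the form above, with
\[
\tau=1/T,\qquad \rho=T\big(g(T)\rho_sg(T)^{-1}-c\big),\qquad \beta=T(\alpha(s)-\alpha).
\]
At $s=s_0$ we have $(\rho,\beta)=(Y,0)$. Moreover, as $T\to\infty$, the new $\varphi_{s_0}^+$ tends to $0$ and the new boundary value of $h_{s_0}$ tends to $1$. Fix $T$ so large that these data lie in $\mathcal U$. The same is then true for all nearby $(s,f)$. Uniqueness follows from Lemma \ref{lem:unique}.
\end{proof}

\section{Analytic dependence on the weights and the Higgs bundle}\label{sec:global}

When all blocks at a marked point have type (B), the model metric for the parameter $s$ is $g_s^2$, where $g_s=e^{-\alpha(s)t/2}t^{H/2}$.

\begin{theorem}\label{thm:main}
Let an analytic family be admissible at $s_0\in S_+$. Then on a neighbourhood of $s_0$ in $S_+$ the following hold.
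\begin{enumerate}
\item The map $s\mapsto h_s$ is analytic with values in $C^\ell$ on each compact subset of $X$.
\item If all blocks at $p$ have type {\rm(B)}, then $s\mapsto g_s^{-1}h_sg_s^{-1}$ is analytic in the supremum norm on a punctured neighbourhood of $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose disjoint disks as in Proposition \ref{prop:dirichlet}, not containing $x_0$, and rescale each to be $\{|z|\le1\}$. Let $\Sigma$ be the union of their boundary circles. Let $X_0$ be the compact surface obtained by removing the disks $\{|z|<\frac12\}$, so that $\Sigma$ lies in its interior. Fix a smooth nonzero $2$-form $\Omega\ge0$ supported outside the unit disks.

For a $C^\ell$ metric $h$ on $X_0$ and $\mu\in\R$, consider the system
\begin{equation}\label{eqn:system}
\begin{aligned}
i\big(F_{\bar\partial_s,h}+[\phi_s,\phi_s^*]\big)&=\mu\,\Omega\cdot\id&&\text{on }X_0,\\
h&=\mathcal D(s,h|_\Sigma)&&\text{on }\partial X_0,\\
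\det h&=\det h_{s_0}&&\text{at }x_0 .
\end{aligned}
\end{equation}
We multiply the first equation by $h$ so that it is Hermitian, and use the analytic extension of $\mathcal D|_{\partial X_0}$ when $s$ is not ordered. The system is analytic in $(s,h,\mu)$. By Lemma \ref{lem:unique} it is solved by $(s_0,h_{s_0},0)$.

Linearise in $(h,\mu)$, writing $\dot h=h_{s_0}u$ with $u$ self-adjoint. The result is the Dirichlet problem for an operator of Laplace type, with one extra real unknown, one extra real equation, and a boundary term which factors through the compact restriction map $C^\ell(X_0)\to W^{1,2}(\Sigma)$. It is therefore Fredholm of index zero. We show that any $(u,\dot\mu)$ in its kernel vanishes.

The function $\log\det(h_{s_0}^{-1}\mathcal D(s_0,f))$ is harmonic and $o(t)$, so it is the Poisson integral of its boundary values. Hence the values of $\tr u$ on $\partial X_0$ are averages of its values on $\Sigma$. On $X_0$ the Laplacian of $\tr u$ is a fixed nonzero multiple of $\dot\mu\,\Omega$, which has one sign. By the strong maximum principle $\tr u$ is constant. So $\dot\mu=0$, and $\tr u=0$ by the third equation.

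The first equation now reads $\bar\delta(\delta u+[h_{s_0}^{-1}\delta h_{s_0},u])=[\varphi,[\varphi^*,u]]$ in local coordinates, which gives
\[
\delta\bar\delta|u|^2=2|\bar\delta u|^2+2|[\varphi,u]|^2 .
\]
Apply Lemma \ref{lem:unique} to $\mathcal D(s_0,h_{s_0}e^{\sigma u}|_\Sigma)$ and $h_{s_0}$, and let $\sigma\to0$. Since $d(he^{\sigma u},h)=\sigma^2|u|^2/2n+O(\sigma^4)$, we get $\max_{\partial X_0}|u|\le\max_\Sigma|u|$. So the subharmonic function $|u|^2$ has an interior maximum and is constant. Hence $\bar\partial u=0$ and $[\phi,u]=0$.

As $u$ is self-adjoint, it is then parallel for the flat connection $d_{h_{s_0}}+\phi+\phi^*$, where $d_{h_{s_0}}$ is the Chern connection. It extends to a parallel section on $X$, which retracts onto $X_0$. The metric $h_{s_0}$ is real analytic in holomorphic frames by elliptic regularity, so the extension is still holomorphic, commutes with $\phi$ and has constant norm. By stability it is scalar, and so $u=0$.

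The analytic implicit function theorem now gives a solution $(h(s),\mu(s))$ of \eqref{eqn:system} for $s$ near $s_0$. Let $s\in S_+$. On each annulus $\frac12\le|z|\le1$ the harmonic metrics $h(s)$ and $\mathcal D(s,h(s)|_\Sigma)$ have the same boundary values, so they agree by Lemma \ref{lem:unique}. They therefore define an adapted metric $h(s)$ on $X$. The function $\log\det(h_s^{-1}h(s))$ is $o(t)$ and its Laplacian is a fixed nonzero multiple of $\mu(s)\Omega$. So it is constant and $\mu(s)=0$. Thus $h(s)$ is harmonic, and $h(s)=h_s$ by Lemma \ref{lem:unique}. Together with Proposition \ref{prop:dirichlet}, this proves (1).

For (2), work on the rescaled disk and use in \eqref{eqn:R} the factorisation $k=G^\dagger G$ with
\[
G=\kappa^{1/2}(1+\tau t)^{H/2}e^{-\alpha(s)t/2}.
\]
Here $\kappa$ is the type (B) solution from Lemma \ref{lem:radial}, evaluated at $\xi=\log(1+\tau t)$. Both $\kappa$ and $\Theta$ are analytic in $s$ in the supremum norm, and $\Theta=O(\tau)$. The $j$th term of the Picard series for $R^{\pm1}$ is $j$-linear in $\Theta$ and is bounded by
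\[
C\|\Theta\|^jt^j/j!\le C(2\|\Theta\|/\varepsilon)^je^{\varepsilon t/2}.
\]
So if $T$ was chosen large enough, then \eqref{eqn:J} and \eqref{eqn:RH} show that $GQG^{-1}-1$ is analytic in $s$ in the norm $\sup e^{\varepsilon t}|\cdot|$. Returning to the original frame, we have
\[
g_s^{-1}h_sg_s^{-1}=e^{\beta/2}\kappa^{1/2}\,(GQG^{-1})\,\kappa^{1/2}e^{\beta/2},
\]
which proves (2).
\end{proof}

\begin{remark}
The last formula gives more than (2). It writes $g_s^{-1}h_sg_s^{-1}$ as the sum of a block diagonal constant, a block diagonal radial term of size $O(t^{-1/4})$ and a term of size $O(e^{-\varepsilon t})$, each analytic in the corresponding weighted norm. No such uniform comparison with the model metric is available when weights collide. The radial solution $\diag(f,1/f)$ for $\rho=E_{21}$, with $f=\theta^{-1}\sinh\theta t$, has $fe^{-\theta t}\to1/2\theta$, and this limit is unbounded as $\theta\to0$.
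\end{remark}

Judge's theorem on the passage from cones to cusps is a case of type (A). We use the same Higgs bundle as \cite{KW18}.

\begin{corollary}[Judge]\label{cor:judge}
For $\theta\in[0,1)^D$ with $\deg K+\sum_p(1-\theta_p)>0$, the conformal hyperbolic metric on $X$ with cone angles $2\pi\theta_p$, and with cusps where $\theta_p=0$, depends analytically on $\theta$ on compact subsets of $X$.
\end{corollary}

\begin{proof}
Take $E=K^{1/2}\oplus K^{-1/2}[-D]$ and $\phi=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, with weights $\frac12(1-\theta_p)$ and $\frac12(1+\theta_p)$ on the two summands. The parabolic degree is zero. The only invariant line subbundle is the second summand, whose parabolic degree is negative by hypothesis. Every block has type (A).

The automorphism $\diag(1,-1)$ takes $\phi$ to $-\phi$, so the harmonic metric is diagonal by uniqueness. By \eqref{eqn:hitchin} the conformal metric $4|\phi|_h^2=4(h_{22}/h_{11})|dz/z|^2$ has curvature $-1$. By Theorem \ref{thm:simpson} it is comparable to $|z|^{2\theta_p}|dz/z|^2$ near $p$, or to $t^{-2}|dz/z|^2$ if $\theta_p=0$. Now apply Theorem \ref{thm:main}.
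\end{proof}

We finish by showing that the hypotheses cannot be dropped. Both examples start from the Higgs bundle $(E,\phi)$ of Corollary \ref{cor:judge} with $\bar X=\PP^1$, $D=\{0,1,\infty\}$ and $\theta=0$. The parameter $\sigma$ is real and the weights are fixed.

\begin{example}[The flag is needed]\label{ex:flag}
Let $\phi_\sigma=\left(\begin{smallmatrix}0&\sigma q\\1&0\end{smallmatrix}\right)$, where $q=dz^2/z^2\in H^0(K^2[2D])$. The two weights at each point are equal, so $\phi_\sigma$ is a parabolic Higgs field. It is stable, because the first summand is not invariant and every other line subbundle maps nontrivially to the second.

The residue at $0$ has eigenvalues $\pm\sqrt\sigma$. By Simpson's table \cite[p. 720]{Simpson90}, a weight $a$ and a residue eigenvalue $\gamma$ give the eigenvalue $\exp(-2\pi ia+4\pi\im\gamma)$ of the local monodromy of the flat connection. So the trace of the monodromy around $0$ is
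\[
-2\quad\text{for }\sigma\ge0,\qquad -2\cosh(4\pi\sqrt{-\sigma})\quad\text{for }\sigma\le0 .
\]
This is not differentiable at $\sigma=0$. Hence $h_\sigma$ is not analytic in $\sigma$, even in $C^1$ near a single loop. Theorem \ref{thm:main} does apply after the substitution $\sigma=\gamma^2$. The relation between the residue of $q$ and the boundary length which appears here is familiar from harmonic maps of infinite energy \cite{Wolf91}, \cite{Sagman19}.
\end{example}

\begin{example}[A condition on the blocks is needed]\label{ex:jump}
Add a fourth marked point $p$ with both weights zero. Choose a coordinate $z$ at $p$ in which the complete hyperbolic metric of $\PP^1\setminus\{0,1,\infty\}$ is $4|dz|^2/(1-|z|^2)^2$. Let $\zeta(z)$ be an affine coordinate on $\PP^1$ vanishing at $p$, and put $\phi_\sigma=(1-\zeta(\sigma)/\zeta)\phi$. With the flags given by the second summand, this is a stable analytic family in the sense of Definition \ref{def:family}. In a frame near $p$ which is analytic in $\sigma$ we have $\varphi_\sigma=(z-\sigma)E_{21}$.

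The metric $h_\sigma$ is diagonal, and $u=\frac12\log(h_{11}/h_{22})$ solves $\delta\bar\delta u=-|z-\sigma|^2e^{-2u}$. For $\sigma=0$ we have $u=\log(1-|z|^2)$. By Jensen's formula and Jensen's inequality, the circular mean $w(t)$ of $u$ satisfies
\[
w''\le-\max(e^{-t},\sigma^2)\,e^{-2w}.
\]
Since $w=o(t)$, the derivative $w'$ decreases to $0$, and $w\to\infty$ if $\sigma\ne0$. The two functions
\[
(w')^2-\sigma^2e^{-2w},\qquad I_\sigma=(w')^2+w'-e^{-t-2w}
\]
are therefore nonincreasing with limit zero. So $w'\ge|\sigma|e^{-w}$ and $I_\sigma\ge0$, while $I_0=0$.

Suppose that $h_\sigma$ were analytic in $C^1$ near a circle $t=t_1$. Then $I_\sigma(t_1)=O(\sigma^2)$, and hence $w'\le C(\sigma^2+e^{-t})$ for $t\ge t_1$. At $t=-\log\sigma^2$ this gives $w=O(1)$ and $w'=O(\sigma^2)$, which contradicts $w'\ge|\sigma|e^{-w}$ for small $\sigma\neq0$.
\end{example}

\end{document}
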